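\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}{Conjecture}
\newtheorem{quest}{Question}
\newtheorem{thmintro}{Result}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{Basis exchange and simpliciality in Mandel oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knauer and Marc showed that in a Mandel Oriented Matroid (OM) every element
is incident to a simplicial tope, and deduced that Mandel's conjecture is
false. The known proofs of this theorem proceed by induction through minors.
We give a direct proof. Among the ordered bases starting with the given
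element, we take one that is lexicographically smallest in a suitable sense.
A single basis exchange then shows that no element cuts the simplex bounded
by this basis.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{topes} of a simple Oriented Matroid (OM) $\M$ on a ground set $E$
are its covectors in $\{+,-\}^E$. They are the vertices of the \emph{tope
graph} $G$, where two topes are adjacent if they differ in a single
coordinate. A tope is \emph{incident} with $e\in E$ if changing its sign at
$e$ gives another tope, and it is \emph{simplicial} if its degree in $G$
equals the rank of $\M$. Following Knauer and Marc~\cite{KM}, we call $\M$
\emph{$\Theta$-Las Vergnas} if each of its elements is incident with a
simplicial tope.

Realizable OMs have this property by a theorem of Shannon~\cite{Sha}. Las
Vergnas~\cite{LV} conjectured that every OM has at least one simplicial tope,
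which was recently disproved by Gu and Knauer~\cite{GK}. On the positive
side, Mandel~\cite{Man} found simplicial topes in all OMs that have a
Euclidean extension in general position. These OMs are named \emph{Mandel}
in~\cite{KM}, see Section~\ref{sec:prel} for the definition. He also put
forward the following.

\begin{conj}[Mandel]\label{conj:mandel}
All OMs are Mandel.
\end{conj}

OMs that are not $\Theta$-Las Vergnas were constructed
in~\cite{Ric,BR,Hal}. Knauer and Marc combined them with their main
theorem~\cite[Theorem 4.5]{KM} to settle Conjecture~\ref{conj:mandel}. The
purpose of this paper is a simpler proof of their result
(Theorem~\ref{thm:main} and Corollary~\ref{cor:false}).

\begin{thmintro}[Knauer and Marc]
Every simple Mandel OM is $\Theta$-Las Vergnas. In particular,
Conjecture~\ref{conj:mandel} is false.
\end{thmintro}

The proof in~\cite{KM} refines the one in Mandel's thesis. It selects a
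cocircuit closest to the given element and passes to a minor determined by
this cocircuit. It then checks that the minor inherits general position and
Euclideanness, obtains a simplicial tope by induction, and lifts this tope
back. Coloops form a separate case. Wilhelmi~\cite[Section 3]{Wil} gives a
proof along the same lines in the language of OM programs, by induction on the
rank, and points out that the statement for a prescribed element already
occurs in~\cite{Man}.

Our proof takes place in the given extension and has no induction, no lifting
and no case for coloops. Every ordered basis bounds a simplex. We list how far
each vertex of this simplex is from the opposite facet, and minimize this list
lexicographically. If some element cuts the simplex, then exchanging it into
the basis makes the list smaller.

The ingredients have a history. Choosing a closest vertex is the idea behind
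the proofs in~\cite{Sha,Man,KM,Wil}. The description of simplicial topes by
bases is due to Las Vergnas~\cite{LV}, and we reprove the direction that we
need. For real matrices such bases are called \emph{Camion bases},
after~\cite{Cam}, and can be found by pivoting, see~\cite{FR,FM}.
Lexicographic comparison is a classical way to make pivoting
terminate~\cite{DOW}. What we add is the choice of the quantity to be
minimized, for which Euclideanness is enough and which replaces the whole
induction by one exchange.

\section{Preliminaries}\label{sec:prel}

We use the standard terminology of~\cite{BLSWZ}. Bases, flats and the closure
$\cl$ refer to the underlying matroid, and \emph{simple} means that all
circuits have at least three elements. Covectors are closed under negation
and under \emph{composition}, where $(X\circ Y)_f$ is $X_f$ if $X_f\neq0$ and
$Y_f$ otherwise. We need three textbook facts about an OM of rank $r$,
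see~\cite[Chapters 3 and 4]{BLSWZ}.

\begin{itemize}
\item[(C)] If $I$ is independent of size $r-1$, then exactly two cocircuits
$X,-X$ vanish on $I$. Their zero set is $\cl(I)$, so $X_f\neq 0$ if and only
if $I\cup\{f\}$ is a basis. All cocircuits arise in this way.
\item[(O)] Every circuit is the support of a sign vector $C$, a \emph{signed
circuit}, such that for each covector $X$ the products $C_fX_f$ either all
vanish or include both $+$ and $-$.
\item[(R)] If $I$ is independent of size $r-2$, then the cocircuits vanishing
on $I$ form a cycle in the cocircuit graph. Each $f\notin\cl(I)$ vanishes on
exactly two of them, which are negatives of each other. It is positive on one
of the two remaining arcs and negative on the other.
\end{itemize}

From now on $\M$ is a simple OM of rank $r\geq1$ on $E$, and $\M'$ is an
\emph{extension in general position} of $\M$. This means that $\M'$ is an OM
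of rank $r$ on $E\cup\{g\}$, its covectors restricted to $E$ are the covectors
of $\M$, and $g$ is not in the closure of fewer than $r$ elements of $E$. As
in~\cite{KM}, $G_1$ and $G_2$ consist of the topes $T$ of $\M$ for which
$(T,+)$, respectively $(T,-)$, is a tope of $\M'$.

In the remainder, a \emph{vertex} is a cocircuit $X$ of $\M'$ with $X_g=+$.
By (C) and general position, for each independent $I\subseteq E$ of size $r-1$
there is exactly one vertex vanishing on $I$.

Let now $I\subseteq E$ be independent of size $r-2$. Applying (R) to $g$, we
see that the vertices vanishing on $I$ form a path $L$, which is called a
\emph{line}. An element $f\in E$ \emph{crosses $L$ at $Y$} if $Y$ is the only
vertex of $L$ on which $f$ vanishes. Since $L$ never contains both $Y$ and
$-Y$, applying (R) to $f$ gives:

\begin{obs}\label{obs:line}
Let $L$ be a line and $f\in E$. If $f$ vanishes on a vertex $Y$ of $L$ but not
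on all of $L$, then $f$ crosses $L$ at $Y$, is positive on one side of $Y$,
and is negative on the other. If $f$ has opposite nonzero signs on two
vertices of $L$, then it crosses $L$ strictly between them.
\end{obs}

Given $e\in E$, direct the edges of every line crossed by $e$ from the negative
towards the positive side of $e$, and leave all other edges undirected. The
extension $\M'$ is \emph{Euclidean} if, for every $e\in E$, no cycle that
respects these directions contains a directed edge. Finally, $\M$ is
\emph{Mandel} if it has a Euclidean extension in general position.

\section{Mandel's OMs and minimal bases}\label{sec:mandel}

We first turn Euclideanness into a substitute for the distance from a
hyperplane. Say that a vertex $Z$ lies \emph{between} a vertex $X$ and an
element $e$ if there is a line containing $X$ and $Z$ that is crossed by $e$
at some $Y$, such that $Z$ is strictly between $X$ and $Y$.

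\begin{lem}\label{lem:distance}
If $\M'$ is Euclidean, then for every $e\in E$ there is an integer-valued
function $d_e$ on the vertices such that $d_e(Z)<d_e(X)$ whenever $Z$ lies
between $X$ and $e$.
\end{lem}
\begin{proof}
The edges directed with respect to $e$ form no directed cycle, so there is a
numbering $h$ of the vertices that increases along each of them. Put
$d_e(X)=X_e\cdot h(X)$. If $Z$ lies between $X$ and $e$, then
$Z_e=X_e\neq0$. Their line is directed from $Z$ to $X$ if this sign is $+$,
and from $X$ to $Z$ if it is $-$. Either way $d_e(Z)<d_e(X)$.
\end{proof}

Let $B=(b_1,\ldots,b_r)$ be an ordered basis of $\M$. The \emph{vertices of
$B$} are $X^1,\ldots,X^r$, where $X^i$ is the unique vertex vanishing on
$B\setminus\{b_i\}$. By (C), $X^i$ is nonzero at $b_i$. One should think of
$B$ as a simplex in which $X^i$ is opposite to the facet $b_i$. An element $f$
\emph{cuts} $B$ if $X^i_f=-X^j_f\neq0$ for some $i,j$. The next lemma is
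standard, compare~\cite{LV} and~\cite[Section 7.3]{BLSWZ}, and does not use
Euclideanness.

\begin{lem}\label{lem:uncut}
If no element of $E$ cuts $B$, then the restriction of
$T=X^1\circ\cdots\circ X^r$ to $E$ is a tope in $G_1\setminus G_2$ that is
incident with precisely the elements of $B$. In particular, it is simplicial.
\end{lem}
\begin{proof}
Since $g$ does not cut $B$ either, $T$ agrees with each $X^i$ wherever $X^i$
is nonzero. Let $f\in(E\cup\{g\})\setminus B$ and let $C$ be a signed circuit
with support in $B\cup\{f\}$. The supports of $C$ and $X^i$ can only meet in
$b_i$ and $f$, so (O) gives
\begin{equation}\label{eq:orth}
X^i_f\neq0\quad\text{and}\quad C_{b_i}T_{b_i}=-C_fT_f\neq 0
\qquad\text{for all $i$ with } C_{b_i}\neq0 .
\end{equation}
There is at least one such $i$, because $f$ is not a loop. Thus, $T$ is a tope
of $\M'$. Moreover, by~\eqref{eq:orth} and (O), any covector of $\M'$ that
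agrees with $T$ on $B$ agrees with $T$ at $f$, and hence everywhere. As
$T_g=+$, it follows that $T|_E\in G_1\setminus G_2$ and that $T|_E$ is
incident with no element outside $B$.

Conversely, fix $k$ and compose first all $X^i$ with $i\neq k$ and then
$-X^k$. For $f\in E\setminus B$ there are at least two indices
in~\eqref{eq:orth}, because $\M$ is simple, and one of them is not $k$. So on
$E$ the resulting covector differs from $T$ exactly at $b_k$.
\end{proof}

We come to the main theorem. It includes the additional assertion
$T\in G_1\setminus G_2$ that is established in the proof in~\cite{KM}.

\begin{thm}\label{thm:main}
Let $\M$ be a simple Mandel OM, $\M'$ any Euclidean extension of $\M$ in
general position, and $e\in E$. Then $\M$ has a simplicial tope in
$G_1\setminus G_2$ that is incident with $e$.
\end{thm}
\begin{proof}
Among all ordered bases $B=(b_1,\ldots,b_r)$ of $\M$ with $b_1=e$, choose one
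whose vertices make the sequence
\[
\bigl(d_{b_1}(X^1),\,d_{b_2}(X^2),\,\ldots,\,d_{b_r}(X^r)\bigr)
\]
lexicographically smallest. By Lemma~\ref{lem:uncut} it suffices to show that
no element cuts $B$.

Suppose that $f\in E$ cuts $B$. Let $i$ be the first index with $X^i_f\neq0$
and take $j>i$ with $X^j_f=-X^i_f$. Replace $b_j$ by $f$, keeping all other
entries in place, see Figure~\ref{fig:exchange}. The result $B'$ is a basis
because $X^j_f\neq0$, and it starts with $e$ because $j>1$.

For $k<i$, the vertex $X^k$ vanishes on $f$ and thus on $B'\setminus\{b_k\}$.
So $B$ and $B'$ have the same first $i-1$ vertices, and the same first $i$
elements.

The line $L$ of vertices vanishing on $B\setminus\{b_i,b_j\}$ contains $X^i$
and $X^j$. By Observation~\ref{obs:line}, $b_i$ crosses $L$ at $X^j$, and $f$
crosses $L$ at a vertex $Z$ strictly between $X^i$ and $X^j$. Hence, $Z$ lies
between $X^i$ and $b_i$, which gives $d_{b_i}(Z)<d_{b_i}(X^i)$. But $Z$
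vanishes on $B'\setminus\{b_i\}$, so it is the $i$th vertex of $B'$. This
contradicts the choice of $B$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!25] (2,2.6)--(2.6,0)--(5,0)--cycle;
\draw (-0.9,0)--(6,0) node[right]{$b_1=e$};
\draw (1.55,2.99)--(5.6,-0.52) node[below right]{$b_2$};
\draw (2.3,2.99)--(-0.4,-0.52) node[below left]{$b_3$};
\draw[thick,dashed] (1.88,3.12)--(2.75,-0.65) node[below]{$f$};
\foreach \p in {(2,2.6),(0,0),(5,0),(2.6,0)} \fill \p circle (2pt);
\node at (2.6,2.65) {$X^1$};
\node at (-0.25,0.3) {$X^2$};
\node at (5.25,0.3) {$X^3$};
\node at (2.25,0.27) {$Z$};
\end{tikzpicture}
\caption{The exchange for $r=3$, $i=2$ and $j=3$. The grey triangle is
$B'=(b_1,b_2,f)$. The first vertex stays and the second one moves towards
$b_2$.}
\label{fig:exchange}
\end{figure}

As in~\cite{KM}, we now quote an example. Hall~\cite[Section 2.4]{Hal}
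constructed a uniform OM of rank $4$ on $13$ elements, one of which is incident
with no simplicial tope. Larger examples are due to
Richter-Gebert~\cite{Ric} and to Bokowski and Rohlfs~\cite{BR}.
Theorem~\ref{thm:main} yields:

\begin{cor}\label{cor:false}
There is a uniform OM of rank $4$ on $13$ elements that is not Mandel. Thus,
Conjecture~\ref{conj:mandel} is false.
\end{cor}

Wilhelmi~\cite[Section 3]{Wil} shows that one can also prescribe the vertex
opposite to $e$. This follows from the same exchange.

\begin{cor}\label{cor:apex}
In the setting of Theorem~\ref{thm:main}, let $X$ be a vertex with $X_e\neq0$
such that no vertex lies between $X$ and $e$. Then there is an ordered basis
with $b_1=e$ and $X^1=X$ that is cut by no element. In particular, each side
of $e$ that contains a vertex contains a simplicial tope in $G_1\setminus G_2$
incident with $e$.
\end{cor}
\begin{proof}
By (C) there are ordered bases with $b_1=e$ and $X^1=X$. Repeat the proof of
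Theorem~\ref{thm:main}, minimizing over these bases only. The case $i=1$ is
impossible, since $Z$ would lie between $X$ and $e$. For $i>1$ the exchange
preserves $b_1$ and $X^1$, and gives the same contradiction as before. For the
last claim, let $X$ minimize $d_e$ among the vertices on the given side.
\end{proof}

\begin{rem}
In~\cite{Wil} the Euclidean condition is imposed only for those $e$ that are
not coloops. This does not affect the proof. If $e$ is a coloop of $\M$, then
only one vertex is nonzero at $e$, and any function $d_e$ satisfies
Lemma~\ref{lem:distance}.
\end{rem}

\section{Conclusions and future work}

We obtained the theorem of Knauer and Marc from one extremal choice and one
exchange. Euclideanness enters only through the functions $d_e$ of
Lemma~\ref{lem:distance}. The exchange itself does not refer to these
functions. Therefore, the proof also shows that in a Mandel OM, starting from
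any ordered basis with $b_1=e$ and exchanging cutting elements in the manner
described, one always ends at a simplicial tope incident with $e$.

In the realizable case Shannon~\cite{Sha} proves more: if antipodal topes are
identified, then every element is incident with at least $r$ simplicial topes.
According to~\cite{Wil}, this bound fails for Mandel OMs. The following is
left open there for \emph{Euclidean OMs}, i.e., those that satisfy the
Euclidean condition with each of their own elements in the role of $g$.

\begin{quest}[\cite{Wil}]
Does Shannon's bound hold for all Euclidean OMs?
\end{quest}

It would be interesting to know whether the freedom in the choice of the
starting basis can be used to find that many topes.

\end{document}
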